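# The online locality of the Lovász local lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online-LOCAL model, Brandt and Göttlicher proved that sinkless orientation, and hence the Lovász local lemma (LLL), needs locality $2^{\Omega(\log^* n)}$. The best upper bounds for sinkless orientation were $O(\log\log n)$ deterministically and $O(\log\log\log n)$ with randomness. We close this gap. Sinkless orientation has locality $\Theta(2^{\log^* n})$, and the bounded-degree LLL under a polynomial criterion has locality $2^{(1+o(1))\log^* n}$. The algorithms are deterministic, and the lower bounds hold for randomized algorithms.

## 1. Introduction

The online-LOCAL model was introduced by Akbari, Eslami, Lievonen, Melnyk, Särkijärvi and Suomela [1]. An adversary queries the vertices $v_1,\dots,v_n$ of a simple graph $G$ one at a time. Write $Q_t=\{v_1,\dots,v_t\}$. At time $t$, an algorithm of *locality* $T$ sees the subgraph $G_t$ induced by the vertices within distance $T$ of $Q_t$, with their inputs. It must then irrevocably label $v_t$. It knows $n$ and has unlimited memory and computation. Randomized algorithms face an oblivious adversary.

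Randomized online-LOCAL simulates the LOCAL, SLOCAL, dynamic-LOCAL, quantum-LOCAL and non-signaling models [1, 2]. It is therefore a main tool for proving lower bounds on distributed quantum algorithms.

We study two problems.

* **Sinkless orientation.** Each vertex outputs an orientation of its incident edges. Neighbors must agree, and every vertex of degree at least 3 must have an outgoing edge.
* **LLL.** Each vertex holds a bad event of probability at most $p$, determined by some independent variables. Events that share a variable are adjacent, and all degrees are at most a known bound $d$. Each vertex outputs values for its variables. The outputs must agree and avoid all bad events.

The LLL is complete for locally checkable labeling problems (LCLs) of sublogarithmic randomized LOCAL complexity [8]. Sinkless orientation is its standard hard instance [5].

### Previous results

The best lower bound for both problems is $2^{\Omega(\log^* n)}$, due to Brandt and Göttlicher [6]. It addressed an open question of [2] and gave the first superconstant quantum-LOCAL lower bound for the LLL.

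The best upper bounds known to us are inherited from SLOCAL. For sinkless orientation they are $O(\log\log n)$ deterministic and $O(\log\log\log n)$ randomized, and both are tight in SLOCAL [3, 13, 15]. For the bounded-degree LLL under a polynomial criterion, [11, 13, 17] yield $\operatorname{poly}(\log\log n)$ deterministic and $\operatorname{poly}(\log\log\log n)$ randomized.

### New results

**Theorem 1.** Sinkless orientation has a deterministic online-LOCAL algorithm of locality $O(2^{\log^* n})$ on all graphs, with no degree bound. For every fixed $\Delta\ge3$, locality $\Omega(2^{\log^* n})$ is necessary on trees of maximum degree $\Delta$, even for randomized algorithms with success probability $1/2$.

**Theorem 2.** For $2\le d\le 2^{\log^* n}$, the LLL with $pd^{1000}<1$ has a deterministic online-LOCAL algorithm of locality
$$2^{\log^* n}\cdot d^{\operatorname{poly}(\log\log^* n)}.$$
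For every fixed $d\ge2^{14}$, locality $\Omega(2^{\log^* n})$ is necessary, even with randomness. For such $d$, the locality is therefore $2^{(1+o(1))\log^* n}$.

**Corollary 3.** Every LCL with randomized LOCAL complexity $o(\log n)$ on bounded-degree graphs has deterministic online-LOCAL locality at most $2^{(1+o(1))\log^* n}$.

An example is $\Delta$-coloring of $K_{\Delta+1}$-free graphs of constant maximum degree $\Delta\ge3$ [14]. The method also applies to a problem that is far from local in the LOCAL model.

**Theorem 4.** Every graph $G$ can be colored with $(2\log^* n+3)\chi(G)$ colors by a deterministic online-LOCAL algorithm of locality $O(2^{\log^* n}\log^* n)$.

With this many colors, the LOCAL algorithms of [9] have locality $n^{\Theta(1/\log^* n)}$.

Theorem 2 shows that online-LOCAL cannot yield a quantum lower bound above $2^{(1+o(1))\log^* n}$ for the bounded-degree LLL. Also, sinkless orientation needs $\Omega(\log\log n)$ randomized LOCAL rounds even on trees. So Theorem 1 shows, as a by-product, that the equivalence of models proved in [1] for rooted regular trees fails for unrooted trees.

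### Ideas and credit

The 3-coloring algorithm of [1] keeps a *plan* for each revealed region and uses the visible margin around the queries to reconcile incompatible plans. It needs a margin of width $O(\log n)$, and it relies on a connected bipartite graph having only two 2-colorings.

We keep this scheme but index the plans by time. A vertex records when the queried set first came within each distance of it. The records of neighbors interlace. From these records, neighbors can almost agree on a past time at which both were visible and neither had been answered.

The agreement procedure adapts the dyadic recursion used for private interior points and reproducible medians [4, 7, 16]. For the LLL, we control conditional probabilities in stages, as in Fischer and Ghaffari [11].

The upper bounds are the main contribution. The lower bound uses the idea from [1] of forcing commitments on separate fragments and joining them later, together with the symmetrization and distance-doubling approach of [6]. We include a short proof to fix the constant in the exponent, and claim no novelty for that method.

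## 2. Conventions

Write $[N]=\{1,\dots,N\}$. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. Then $\log^* n$ is the least $i$ with $n\le \mathrm{tow}(i)$. Throughout,
$$m=\log^* n+1.$$

Online-LOCAL algorithms compose [1]. Suppose $\mathcal A$ has locality $T_1$, and $\mathcal B$ has locality $T_2$ and takes the output of $\mathcal A$ as input. On a query $v$, first present to $\mathcal A$ all vertices within distance $T_2$ of $v$ that it has not yet answered, and then run $\mathcal B$. The result has locality $T_1+T_2$.

We use three known results.

**Fact A (local lemma [10]).** Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none occurs.

**Fact B ([12, Theorem 1.1]; for constant $d$, [11, 17]).** LLL instances with $N$ events, $d\ge2$ and $pd^{1000}<1$ can be solved in $\operatorname{poly}(\log\log N)$ randomized LOCAL rounds, with failure probability at most $1/N$.

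**Fact C ([8]).** Fix any constant $c$. An LCL with randomized LOCAL complexity $o(\log n)$ on bounded-degree graphs reduces in $O(1)$ rounds to an LLL instance with $pd^c<1$ on a constant power of the input graph.

## 3. Agreeing on a time

Let $\mathcal S(H,N)$ be the set of nondecreasing sequences $a=(a_{-H},\dots,a_H)$ with entries in $[N]$. Write $a\sim b$ if
$$a_i\le b_{i+1}\quad\text{and}\quad b_i\le a_{i+1}\qquad(-H\le i<H).$$
This relation is reflexive and symmetric, and we measure distances in the graph it defines. If $a$ and $b$ are at distance at most $w$, then $a_i\le b_{i+w}$ and $b_i\le a_{i+w}$ whenever the indices are in range.

**Lemma 5.** Let $w_1,\dots,w_m$ be positive integers. There is a positive integer $H\le 8\sum_{j=1}^m2^{j-1}w_j$ for which the following holds. To every $a\in\mathcal S(H,n)$ one can assign sets of *options* $O_1(a),\dots,O_m(a)\subseteq[3]$, and an integer $s_\beta(a)$ for every $\beta\in\prod_jO_j(a)$, such that:

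1. $a_{-H}\le s_\beta(a)\le a_H$.
2. If $a\sim b$ and both $s_\beta(a)$ and $s_\beta(b)$ are defined, then they are equal.
3. For every $a$ and $j$, some option belongs to $O_j(b)$ for all $b$ within distance $w_j$ of $a$.

*Proof.* Let $M_0=2$ and $M_{i+1}=2^{M_i}-1$. By induction $M_i>\mathrm{tow}(i)$, so $n\le M_{m-1}$. We prove by induction on $k$ the statement with $k$ parameters $w_1,\dots,w_k$ and entries in $[M_{k-1}]$. The lemma is the case $k=m$. Put $w=w_1$.

**Base case.** For $k=1$ the entries lie in $\{1,2\}$. Take $H=w$, $O_1(a)=\{o:a_{-H}\le o\le a_H\}$ and $s_o(a)=o$. Properties 1 and 2 are immediate. If $b$ is within distance $w$ of $a$, then $b_{-H}\le a_0\le b_H$. So the option $a_0$ proves property 3.

**Reducing the range.** Let $k>1$. Let $H',O',s'$ be given by induction for $w_2,\dots,w_k$, and set
$$H=2H'+6w+2.$$
This satisfies the required bound on $H$.

Let $\nu(t)$ be the exponent of the largest power of 2 dividing $t$. On any finite nonempty interval of positive integers, $\nu$ has a unique maximizer, called the *peak*. Indeed, between two integers with the same value of $\nu$ lies one with a larger value.

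For $0\le u\le H$ define
$$J_u(a)=[a_{-u},a_u],\qquad h_u(a)=\max_{t\in J_u(a)}\nu(t).$$
The values $h_u(a)$ are nondecreasing in $u$. If $a$ and $b$ are at distance at most $r$ and $u+r\le H$, then
$$J_u(b)\subseteq J_{u+r}(a),\qquad h_u(b)\le h_{u+r}(a).\tag{1}$$
Define
$$a'=\bigl(1+h_{4w+2}(a),\ 1+h_{4w+3}(a),\ \dots,\ 1+h_{H-2w}(a)\bigr).$$
This sequence has $2H'+1$ entries, all in $[M_{k-2}]$. By (1), $a\sim b$ implies $a'\sim b'$. For $j\ge2$ set $O_j(a)=O'_{j-1}(a')$. Property 3 for $j\ge2$ then follows by induction.

For $\beta=(\beta_1,\beta')$ put $\ell=s'_{\beta'}(a')-1$. By induction,
$$h_{4w+2}(a)\le\ell\le h_{H-2w}(a).\tag{2}$$
The following table defines $O_1(a)$ and $s_\beta(a)$.

| $\beta_1$ | Condition for $\beta_1\in O_1(a)$ | $s_\beta(a)$ |
|---|---|---|
| 1 | $h_{2w+1}(a)=h_{2w+2}(a)$ | the peak of $J_{2w+1}(a)$ |
| 2 | $h_1(a)<h_{4w+2}(a)$, and $[a_{-H},a_0]$ contains a multiple of $2^{h_{H-2w}(a)}$ | $2^\ell\lfloor a_0/2^\ell\rfloor$ |
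| 3 | $h_1(a)<h_{4w+2}(a)$, and $[a_0,a_H]$ contains a multiple of $2^{h_{H-2w}(a)}$ | $2^\ell\lceil a_0/2^\ell\rceil$ |

**Property 1.** This is clear for option 1. For options 2 and 3, the multiple named in the condition is also a multiple of $2^\ell$, by (2). So $s_\beta(a)$ lies between that multiple and $a_0$.

**Property 2.** Let $a\sim b$, with $s_\beta$ defined for both.

Suppose $\beta_1=1$. Then $h_{2w+1}(a)\le h_{2w+2}(b)=h_{2w+1}(b)$, and by symmetry equality holds. The two peaks both lie in $J_{2w+2}(b)$ and both maximize $\nu$ there. Hence they coincide.

Suppose $\beta_1\in\{2,3\}$. By induction, $a$ and $b$ have the same $\ell$. Since $\ell>h_1(a)$, the interval $J_1(a)$ contains no multiple of $2^\ell$. It contains both $a_0$ and $b_0$, so these round down to the same multiple and round up to the same multiple.

**Property 3 for $j=1$.** Let $b$ range over the sequences within distance $w$ of $a$.

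First suppose $h_{w+1}(a)=h_{3w+2}(a)$. By (1),
$$h_{w+1}(a)\le h_{2w+1}(b)\le h_{2w+2}(b)\le h_{3w+2}(a),$$
so $1\in O_1(b)$ for every $b$.

Otherwise, every $b$ satisfies
$$h_1(b)\le h_{w+1}(a)<h_{3w+2}(a)\le h_{4w+2}(b).$$
Let $t$ be the peak of $J_{H-w}(a)$. By (1), $t\in J_H(b)$ and $\nu(t)\ge h_{H-2w}(b)$. Also $\nu(t)\ge h_{3w+2}(a)>h_w(a)$, so $t\notin J_w(a)$.

If $t<a_{-w}$, then $t<b_0$, and $2\in O_1(b)$ for every $b$. If $t>a_w$, then $t>b_0$, and $3\in O_1(b)$ for every $b$. ∎

### Applying the lemma to a query sequence

Define the *score*
$$f_{j,o}(a)=\min\bigl\{w_j,\ \operatorname{dist}(a,\{b:o\notin O_j(b)\})\bigr\},$$
where the distance to the empty set is infinite. The score is positive exactly when $o\in O_j(a)$.

Fix a *step* $R\in\{1,2\}$. The *profile* of a vertex $x$ is the sequence
$$a_i(x)=\min\{t:\operatorname{dist}(x,Q_t)\le R(H-i)\},\qquad -H\le i\le H.$$
It lies in $\mathcal S(H,n)$, and $a_H(x)$ is the time at which $x$ is queried. An algorithm of locality $2RH$ can compute it at that time. By the triangle inequality, $\operatorname{dist}(x,y)\le R$ implies $a(x)\sim a(y)$.

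Write $f_{j,o}(x)$ and $s_\beta(x)$ for the values at $a(x)$. Call $\beta\in[3]^m$ *valid at $x$* if $f_{j,\beta_j}(x)>0$ for all $j$. Lemma 5 gives three properties.

* **(P1)** Each $f_{j,o}(x)$ lies in $\{0,\dots,w_j\}$, and $\max_o f_{j,o}(x)=w_j$. If $\operatorname{dist}(x,y)\le R$, then $|f_{j,o}(x)-f_{j,o}(y)|\le1$.
* **(P2)** If $\beta$ is valid at $x$ and $s=s_\beta(x)$, then $\operatorname{dist}(x,Q_s)\le2RH$, and $s$ is at most the query time of $x$.
* **(P3)** If $\operatorname{dist}(x,y)\le R$ and $\beta$ is valid at both, then $s_\beta(x)=s_\beta(y)$.

## 4. Sinkless orientation and coloring

### The upper bound in Theorem 1

Take $R=1$ and $w_j=20(m+1-j)^2$. Then
$$H\le160\cdot2^m\sum_{i\ge1}i^22^{-i}=960\cdot2^m .$$

For a vertex $x$, draw $\beta_1,\dots,\beta_m$ independently, with $\Pr[\beta_j=o]$ proportional to $f_{j,o}(x)$. The vector $\beta$ is valid at $x$. Let $\mu_x$ be the distribution of $s_\beta(x)$. The algorithm computes $\mu_x$ exactly and does not sample from it.

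For nonzero nonnegative vectors $f$ and $g$,
$$\left\|\frac f{\|f\|_1}-\frac g{\|g\|_1}\right\|_1\le\frac{2\|f-g\|_1}{\|f\|_1}.$$
So by (P1), the distributions of $\beta_j$ at adjacent vertices $x$ and $y$ have total variation distance at most $3/w_j$. Coupling the coordinates and applying (P3) gives
$$\sum_s\min\{\mu_x(s),\mu_y(s)\}\ \ge\ 1-\sum_j\frac3{w_j}\ >\ \frac34.\tag{3}$$

We let every vertex of degree at least 3 *claim* an incident edge, so that no edge is claimed twice. This suffices. By composition, one more unit of locality lets us orient each claimed edge away from its claimant, and orient each other edge arbitrarily when it is first needed.

The claiming algorithm has locality $2H$. At time $t$ it does the following.

1. While $G_t$ contains a cycle none of whose vertices has made a claim, choose such a cycle and let each of its vertices claim the next edge along it.
2. The vertices of $G_t$ without a claim now induce a forest $F_t$. Root each component arbitrarily and store $F_t$.
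3. If $x=v_t$ has degree at least 3 and no claim, let it claim an edge $xy$ such that
$$\mu_x\{s:\ y\text{ is the parent of }x\text{ in }F_s\}\le1/3.\tag{4}$$

Consider step 3. By (P2), every $s$ in the support of $\mu_x$ satisfies $s\le t$ and $x\in F_s$. In each $F_s$, the vertex $x$ has at most one parent. Since $x$ has at least three neighbors, one of them satisfies (4).

When an edge is claimed in step 1, its other endpoint simultaneously makes its only claim, on a different edge. So an edge $xy$ can be claimed twice only if both $x$ and $y$ claim it in step 3.

Suppose this happens. For every $s$ in the supports of both $\mu_x$ and $\mu_y$, the edge $xy$ belongs to $F_s$, so one endpoint is the parent of the other. Applying (4) at both endpoints gives
$$\sum_s\min\{\mu_x(s),\mu_y(s)\}\le\frac23,$$
contradicting (3). ∎

### Proof of Theorem 4

Take $R=1$, $w_j=2m+2$ for all $j$, and locality $2H=O(m2^m)$. At each time $s$, store a proper coloring $c_s:V(G_s)\to[\chi(G_s)]$.

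Suppose $x$ is queried. At least $m$ of its $3m$ scores equal $2m+2$, so some $\theta\in[2m+1]$ differs from all its scores. Let $\beta_j$ be the least $o$ with $f_{j,o}(x)>\theta$, and let $s=s_\beta(x)$. Output $(\theta,c_s(x))$, which is available by (P2).

Suppose adjacent vertices $x$ and $y$ choose the same $\theta$. Their corresponding scores differ by at most 1 and are different from $\theta$, so they lie on the same side of $\theta$. Thus $x$ and $y$ choose the same $\beta$, and by (P3) the same $s$. Then $c_s(x)\ne c_s(y)$.

The coloring is therefore proper, and it uses at most $(2m+1)\chi(G)$ colors. ∎

## 5. The Lovász local lemma

Solutions of an LLL instance cannot be combined by voting. Instead, we construct plans that remain correct under every mixture the algorithm can produce. We first assume a stronger criterion.

**Proposition 6.** Let $\Gamma$ be an $n$-vertex graph of maximum degree at most $D$, where $D\ge2$. Suppose each vertex $v$ has an independent random variable $X_v$, and an event $E_v$ determined by the variables on the closed neighborhood $N[v]$. Their descriptions form the input at $v$. Suppose that for all $v$,
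$$\Pr[E_v]\le q,\qquad 0<q<(D+1)^{-(3m+4)(2m+1)}.$$
Then a deterministic online-LOCAL algorithm of locality $O(D^22^m)$ outputs a value of $X_v$ at each $v$ so that no event occurs.

*Proof.* Let $w=D^2+1$. The greedy algorithm, with locality 2, computes a coloring $c:V\to[w]$ in which vertices within distance 2 have distinct colors. By composition we treat $c$ as input.

Take $R=2$ and $w_j=w$ for all $j$, so that $H=O(D^22^m)$. We use locality $4H+2$. Let $Z_t$ and $W_t$ be the sets of vertices within distance $4H+1$ and $4H+2$ of $Q_t$, respectively. Both sets grow with $t$, and $v\in Z_t$ implies $N[v]\subseteq W_t$.

**Types.** A *box* is a product $B_1\times\dots\times B_m$ of nonempty subsets of $[3]$. A *type* is a function from a box to $[n]$. Write $\sigma\le\tau$ if $\sigma$ is a restriction of $\tau$, and write $\min\tau$ for the least value of $\tau$.

If $\sigma\le\tau$, then $\min\sigma\ge\min\tau$. A strictly increasing sequence of types has at most $2m+1$ members, because $\sum_j|B_j|$ lies between $m$ and $3m$.

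The type $\tau_x$ of a vertex $x$ is the function $\beta\mapsto s_\beta(x)$ on the box with factors
$$B_j(x)=\{o:f_{j,o}(x)\ge c(x)\}.$$
These factors are nonempty by (P1), and every $\beta$ in the box is valid at $x$. We have
$$\operatorname{dist}(x,y)\le2\ \text{ and }\ c(x)>c(y)\quad\Longrightarrow\quad\tau_x\le\tau_y.\tag{5}$$
Indeed, $o\in B_j(x)$ implies $f_{j,o}(y)\ge c(x)-1\ge c(y)$, so the boxes are nested. The values agree by (P3).

**Plans.** For each type $\tau$ we choose a *plan* $P_\tau$, an assignment of values to the variables on $W_{\min\tau}$.

For a vertex $v$, list $N[v]$ as $x_1,\dots,x_k$ in decreasing order of color. A *$v$-chain* is a sequence of types $\sigma_1\le\dots\le\sigma_i$ with $0\le i\le k$. Its *risk* is the probability of $E_v$ when $X_{x_l}$ is fixed to $P_{\sigma_l}(x_l)$ for each $l\le i$ and the remaining variables are random. The empty chain has risk at most $q$.

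Put $\lambda=(D+1)^{3m+4}$. We require the following of $P_\tau$.

> $(*)$ For every $v\in Z_{\min\tau}$, every $v$-chain that ends in $\tau$ and has $g$ distinct members has risk at most $\lambda^gq$.

These risks are well defined, since $N[v]\subseteq W_{\min\tau}\subseteq W_{\min\sigma}$ for all $\sigma\le\tau$.

*Claim.* Given any plans satisfying $(*)$ for all $\sigma<\tau$, there is a plan $P_\tau$ satisfying $(*)$.

Draw $P_\tau$ from the product distribution. Fix $v\in Z_{\min\tau}$ and a $v$-chain that ends in $\tau$ and has $g$ distinct members. Delete its final run of copies of $\tau$. What remains is either empty or ends in some $\sigma<\tau$, and in the latter case $v\in Z_{\min\sigma}$. So the shorter chain has risk at most $\lambda^{g-1}q$.

The risk of the shorter chain is the expectation, over $P_\tau$, of the risk of the whole chain. By Markov's inequality, the whole chain violates $(*)$ with probability at most $1/\lambda$.

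A $v$-chain ending in $\tau$ is determined by its length and, for each element of each factor of the box of $\tau$, the first position at which that element appears. There are at most $3m$ such elements, so there are at most $(D+1)^{3m+1}$ chains. Hence $(*)$ fails at $v$ with probability at most $(D+1)^{-3}$.

Failure at $v$ depends only on the values of $P_\tau$ on $N[v]$. It is therefore mutually independent of all but at most $D^2$ other failures. Since $e(D^2+1)(D+1)^{-3}<1$, Fact A proves the claim.

**The algorithm.** When $x$ is queried at time $t$, compute $\tau_x$. Using the claim, construct in increasing order the plans $P_\sigma$ with $\sigma\le\tau_x$ that have not yet been constructed. Store them permanently, and output $P_{\tau_x}(x)$.

By (P2), $x\in W_{\min\tau_x}$ and every value of $\tau_x$ is at most $t$. So the output is defined, and these constructions use only the visible part $W_t$ of the instance.

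**Correctness.** Fix $v$, with $N[v]$ listed as above. By (5), $(\tau_{x_1},\dots,\tau_{x_k})$ is a $v$-chain. By (P2) applied to $x_k$, we have $v\in Z_{\min\tau_{x_k}}$. So this chain has risk at most $\lambda^{2m+1}q<1$.

The chain fixes every variable of $E_v$ to the value output by the algorithm, so its risk is 0 or 1. It is therefore 0, and $E_v$ does not occur. ∎

### The upper bound in Theorem 2

We reach the criterion of Proposition 6 by the standard device of running a distributed algorithm with a false value of the graph size [8, 11]. We may assume that $m$ is large.

Let $N=2^{m^4}$. Let $\mathcal A$ be the algorithm of Fact B for $N$ events, and let $t=\operatorname{poly}(\log m)$ be its running time. Put $r=t+2$. A ball of radius $r$ in $G$ has at most $d^{r+1}$ vertices. Since $d\le2^m$, this is at most $N$.

Let the *seed* $X_v$ consist of a uniformly random identifier in $[N^3]$ and the random bits used by $\mathcal A$ at $v$. Given all seeds, simulate $\mathcal A$ for $t$ rounds on $G$. A vertex that sees a repeated identifier gives an arbitrary output.

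Let $E_v$ be the event that the output of $v$ makes its bad event occur or disagrees with the output of a neighbor. This event is determined by the seeds within distance $r$ of $v$.

The identifiers in that ball are distinct except with probability at most $1/N$. Condition on any distinct identifiers. The events in the ball, padded with isolated trivial events, form a legal instance of size $N$. In that instance, $v$ and its neighbors have the same $t$-round views as in $G$. By Fact B,
$$\Pr[E_v]\le2/N.$$

Apply Proposition 6 to the power graph $\Gamma=G^r$, with $D+1=d^{r+1}$ and $q=2/N$. Its hypothesis holds because
$$(3m+4)(2m+1)\log_2(D+1)\le m^3\operatorname{poly}(\log m)<m^4-1.$$
We obtain seeds that avoid every $E_v$, with locality $O(D^22^m)$ in $\Gamma$. A view of radius $T$ in $\Gamma$, including the descriptions of its events, is determined by a view of radius $r(T+1)$ in $G$.

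Finally, compose with the simulation of $\mathcal A$. The output solves the original instance, and the locality in $G$ is
$$O(rD^22^m)=2^{\log^* n}\cdot d^{\operatorname{poly}(\log\log^* n)}.\qquad∎$$

Corollary 3 follows from this bound, Fact C and composition.

## 6. The lower bound

Fix $\Delta\ge3$, and let $\mathbb T$ be the infinite $\Delta$-regular tree. We prove the bound even when only vertices of degree exactly $\Delta$ need an outgoing edge.

### Patterns and derivations

An *arrow* is an ordered pair $(x,y)$ of adjacent vertices. Its *tail* is $x$. Its *front* is the component of $\mathbb T-x$ containing $y$, and its *back* is the complement of its front.

A *pattern* is a finite set of arrows in which each tail lies in the front of every other arrow. In a pattern, the backs of two arrows are disjoint, and every path between these backs passes through both tails. We measure the distance between two sets of arrows between their tails. It is infinite if either set is empty.

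There are two operations on a pattern $A$.

* **Rotation.** Choose $\alpha\in A$, with tail $x$. Choose automorphisms $\rho_1,\dots,\rho_\Delta$ of $\mathbb T$ that fix $x$ and map the front of $\alpha$ onto the $\Delta$ different components of $\mathbb T-x$. Replace $A$ by $\bigcup_k\rho_k(A\setminus\{\alpha\})$. This is a pattern, since the backs in the $k$th copy lie in the $k$th component.
* **$L$-split.** If $A$ is a union of $\Delta$ automorphic images of a pattern $B$, at pairwise distances at least $L$, replace $A$ by $B$.

An *$L$-derivation* of $A$ is a sequence of rotations and $L$-splits that turns $A$ into the empty pattern.

**Lemma 7.** Let $L\ge1$. A pattern with an $L$-derivation of length $h$ has a $2L$-derivation of length at most $\Delta^h$.

*Proof.* Let $A_0,\dots,A_h=\emptyset$ be the derivation. We prove the following by downward induction on $i$.

> If $C\cup A_i$ is a pattern and $\operatorname{dist}(C,A_i)\ge L$, then at most $\Delta^{h-i}$ rotations and $2L$-splits turn $C\cup A_i$ into $C$.

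The statement then also holds for automorphic images of $A_i$. It is trivial for $i=h$, and the lemma is the case $i=0$, $C=\emptyset$.

Suppose $A_{i+1}$ arises by a split. Then $A_i$ consists of $\Delta$ images of $A_{i+1}$, each at distance at least $L$ from the others and from $C$. Remove them one at a time by induction. This takes at most $\Delta\cdot\Delta^{h-i-1}$ operations.

Suppose $A_{i+1}$ arises by a rotation at an arrow with tail $x$. Apply the same rotation to $C\cup A_i$. The result is $C^*\cup A_{i+1}$, where $C^*=\bigcup_k\rho_k(C)$.

We have $\operatorname{dist}(C^*,A_{i+1})\ge L$. Within one copy this is the hypothesis. A path between different copies passes through $x$, and $\operatorname{dist}(C,x)\ge L$. So we can remove $A_{i+1}$ by induction.

The copies of $C$ are at pairwise distances at least $2\operatorname{dist}(C,x)\ge2L$, so one $2L$-split turns $C^*$ into $C$. The total is at most $\Delta^{h-i-1}+2\le\Delta^{h-i}$ operations. ∎

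For an edge $xy$, let $A^\times=\{(x,y),(y,x)\}$. Rotating at $(y,x)$ gives $\Delta$ arrows at pairwise distance 2. A 2-split leaves one arrow, and a rotation removes it.

Define $h_1=3$ and $h_{j+1}=\Delta^{h_j}$. By Lemma 7, $A^\times$ has a $2^j$-derivation of length at most $h_j$ for every $j\ge1$.

### From derivations to adversaries

Consider deterministic algorithms of locality $T\ge1$ on $\mathbb T$ that answer a query $x$ with an arrow whose tail is $x$. The algorithm sees only the revealed forest, whose vertices the adversary numbers consecutively as they appear. A *play* is a query sequence together with this numbering. Applying an automorphism of $\mathbb T$ to a play does not change what the algorithm sees.

**Lemma 8.** Suppose $A$ has an $L$-derivation of length $h$, with $L\ge2T+2$. Against every such algorithm there is a play with at most $\Delta^h$ queries, all in backs of arrows of $A$, whose answers include all of $A$.

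*Proof.* We use induction on $h$. For $h=0$, take the empty play.

Suppose the first operation is a rotation at $\alpha$, with tail $x$. By induction there is a play for $\bigcup_k\rho_k(A\setminus\{\alpha\})$. It does not query $x$, which lies in none of the backs. Now query $x$. The answer is $\rho_k(\alpha)$ for some $k$, so the answers include $\rho_k(A)$.

The queries in the $k$th component of $\mathbb T-x$ lie in backs of $\rho_k(A\setminus\{\alpha\})$. All other queries lie in the back of $\rho_k(\alpha)$. Applying $\rho_k^{-1}$ gives the required play, with at most $\Delta^{h-1}+1$ queries.

Suppose the first operation splits $A$ into images $B_1,\dots,B_\Delta$ of $B$. Backs belonging to different images are at distance at least $2T+2$. Queries in them therefore reveal disjoint, nonadjacent regions.

After the plays for $B_1,\dots,B_{k-1}$, the algorithm's behavior on a further, separate region is again that of a deterministic algorithm. Induction supplies a play for $B_k$ against it. Concatenating these $\Delta$ plays proves the lemma. ∎

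### The lower bounds in Theorems 1 and 2

Consider a randomized sinkless orientation algorithm of locality $T\ge1$ for $n$-vertex trees of maximum degree $\Delta$. Turn each output into an arrow by choosing an outgoing edge, or an arbitrary edge if the vertex is a sink. If the answers include $A^\times$, the algorithm has made an error.

Let $j=\lceil\log_2(2T+2)\rceil$ and $h=h_j$. A play with at most $\Delta^h$ queries reveals at most $S=\Delta^{h+T+1}$ vertices. As seen by the algorithm, it is a numbered forest with a query sequence. There are at most $M=(S+1)^{3S}$ such plays.

Choose $M^2$ of these plays independently and uniformly, and present them one after another on separate regions. If $n\ge2SM^2$, this extends to a legal input as follows. Every revealed component has at least two leaves, and all leaves are at distance $T$ from the queried set. Join the components in a row through new vertices attached to leaves, and pad with a path. The result is an $n$-vertex tree of maximum degree $\Delta$, and none of the added vertices was visible. Query the remaining vertices in any order.

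Fix the algorithm's random bits. By Lemma 8, whatever the earlier plays were, at least one choice of the next play forces an error. The success probability is therefore at most
$$(1-1/M)^{M^2}\le e^{-M}<1/2.$$
Averaging over the random bits, some fixed input has success probability below $1/2$. So an algorithm with success probability at least $1/2$ must have $n<2SM^2$.

It remains to estimate this quantity. Put $y_i=2h_i\log_2\Delta$. Then $y_{i+1}\le\Delta^{2h_i}=2^{y_i}$, so $\log^*h_j\le j+O_\Delta(1)$. Also $h_j\ge2^j>T$. Hence
$$\log^*n\le\log^*(2SM^2)\le\log^*h_j+O_\Delta(1)\le\log_2T+O_\Delta(1).$$
Thus $T=\Omega_\Delta(2^{\log^* n})$, which completes Theorem 1.

For Theorem 2, take $\Delta=d$. Let the variables be uniformly random edge orientations. Give each vertex of degree $d$ the bad event that it is a sink, and give every other vertex the empty event. Then $p=2^{-d}$, and $pd^{1000}<1$ for $d\ge2^{14}$. This instance can be constructed with locality 1, so the lower bound transfers. ∎

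## 7. What remains open

The bounds for sinkless orientation match up to a constant factor. For the bounded-degree LLL they match up to a factor $2^{\operatorname{poly}(\log\log^* n)}$, and we do not know whether this factor can be removed. We also do not determine the locality of the LLL for arbitrary degrees.

Our algorithms use global memory and a global clock, so they do not give quantum or non-signaling algorithms. The complexity of the LLL in those models remains open. For bounded degrees, any substantially stronger lower bound there must use a restriction that online-LOCAL does not have.
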